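\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Birational rigidity of sextic double solids\\
with compound $A_1$, $A_2$ and $A_3$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Text}[Definition]{}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\numberwithin{equation}{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\divis}{div}

\begin{document}
\maketitle

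\begin{abstract}
We prove Paemurru's conjecture that a factorial sextic double solid whose
singularities are isolated compound $A_1$, $A_2$ or $A_3$ points is
birationally rigid. No generality is assumed of the singular points or of their
position. The birational automorphism group is generated by the biregular
automorphisms and by involutions of three explicit kinds. In the absence of
compound $A_3$ points, the solid is birationally superrigid exactly when it has
no compound $A_2$ point.
\end{abstract}

\section{Introduction}
The purpose of this paper is to establish the birational rigidity of factorial
sextic double solids with c$A_k$ points for $k\le3$, the largest range in which
such a statement can hold.

A sextic double solid is a double cover of $\bP^3$ branched along a sextic
surface. Iskovskikh \cite{Is80} proved that a smooth one is birationally
superrigid, and Cheltsov and Park \cite{CP10} extended this to factorial solids
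with nodes. In the other direction, Paemurru \cite{Pa24a} constructed nonrigid
solids with a c$A_k$ point for every $k$ from $4$ to $8$. He conjectured that
factorial solids with only c$A_1$, c$A_2$ and c$A_3$ points are rigid; see
\cite[Conjecture 67]{DO25}.

Krylov, Okada, Paemurru and Park \cite{KOPP24} settled the case of c$A_1$
points. The best result so far, by Krylov, Okada and Paemurru \cite{KOP25},
also allows ordinary c$A_2$ points. They point out the obstacle to going further:
a nonordinary point can be the centre of infinitely many divisorial contractions
\cite{Pa24b}, which their local inequalities do not exclude. We prove the
conjecture in full.

\begin{Theorem}\label{thm:main}
Let $X$ be a factorial sextic double solid whose singularities are isolated
c$A_1$, c$A_2$ or c$A_3$ points. Then $X$ is birationally rigid.
In particular $X$ is not rational.
\end{Theorem}

The proof rests on Kawakita's classification of divisorial contractions to c$A_k$
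points \cite{Ka01}, \cite{Ka02}, \cite{Ka03}. If such a contraction is a maximal
singularity of discrepancy at least two, then it singles out a line in $\bP^3$.
We replace the moduli of the contraction by a few orders of contact with this
line, and study the plane sections containing the line. Apart from those which
lead back to a maximal curve, only the contractions with weights $(3,5,2,1)$
survive. They are untwisted by an involution of a genus one fibration over
$\bP(1,1,5)$. Curves through c$A_3$ points are handled by a similar fibration
over $\bP(1,1,3)$.

As a consequence we obtain generators of the birational automorphism group.
We also decide the other half of \cite[Conjecture 67]{DO25}, which predicts
superrigidity when there are only c$A_1$ and c$A_2$ points. It was observed in
\cite{KOP25} that this may fail. In fact it fails whenever a c$A_2$ point is
present.

\begin{Theorem}\label{thm:bir}
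Let $X$ be as in \textup{(\ref{thm:main})}.
\begin{enumerate}
\item The birational automorphism group of $X$ is generated by the biregular
automorphisms and the involutions constructed in \textup{(\ref{prp:curve})},
\textup{(\ref{prp:one})} and \textup{(\ref{prp:352})}. Those in
\textup{(\ref{prp:curve})} and \textup{(\ref{prp:352})} arise only if $X$ has a
c$A_3$ point.
\item Assume that $X$ has no c$A_3$ point. Then $X$ is birationally superrigid
if and only if it has no c$A_2$ point.
\end{enumerate}
\end{Theorem}

Section \ref{sec:pre} quotes the results we need and states the untwisting
theorem. Section \ref{sec:basic} gives criteria for exclusion and untwisting,
and Section \ref{sec:curve} treats curves. In Section \ref{sec:local} we put a
contraction in a form adapted to the double cover and treat discrepancy one.
Sections \ref{sec:plane}, \ref{sec:352} and \ref{sec:small} treat larger
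discrepancies.

\section{Preliminaries and statements}\label{sec:pre}
\begin{Text}\label{txt:setting}
We work over $\bC$. Throughout,
\[
X=(w^2=f(x,y,z,t))\subset\bP(1,1,1,1,3)
\]
is as in (\ref{thm:main}). Let $\pi\colon X\to\bP^3$ be the double cover, $\tau$
its involution and $B$ the branch surface. Set $H=-K_X=\pi^*\cO(1)$, so that
$H^3=2$. As $X$ is factorial, $H$ generates its class group. Hence every
\textit{plane section}, that is, every member of $|H|$, is irreducible and
reduced.

Near the point $y=z=t=0$ we regard forms as functions by setting $x=1$.
A singular point of $X$ is c$A_k$ if locally $f=\eta^2+\psi$, where $\eta$ is a
coordinate and $\psi$ is a function of multiplicity $k+1$ in two other
coordinates. We shall use the following consequence of $k\le3$.
\begin{quote}
$(*)$ If $f=g^2+G$ near a point, with $g\in\fm$ and $G\in\fm^4$, then the point
is c$A_3$, and the linear part of $g$ is nonzero and does not divide the quartic
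part of $G$.
\end{quote}
Intersection numbers on normal surfaces are taken in Mumford's sense.
We often denote strict transforms by the same letters.
\end{Text}

\begin{Definition}
$X$ is \textit{birationally rigid} if every Mori fibre space birational to $X$ is
isomorphic to $X$. It is \textit{birationally superrigid} if moreover every
birational automorphism of $X$ is biregular.

Let $\cM\subset|nH|$ be a mobile linear system, and call $n$ its degree.
An exceptional prime divisor $E$ over $X$ with valuation $\nu$ and discrepancy $a$
is \textit{maximal} for $\cM$ if $\nu(\cM)>an$. A curve $\Gamma\subset X$ is
\textit{maximal} if $\mult_\Gamma\cM>n$. A birational automorphism
\textit{untwists} $\cM$ if the transform of $\cM$ has degree less than $n$.
\end{Definition}

\begin{Theorem}[{\cite[2.10 and 4.2]{Co95}}]\label{thm:corti}
\begin{enumerate}
\item If $(X,\frac1n\cM)$ is not canonical, then there is a divisorial contraction
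$Y\to X$ from a terminal threefold whose exceptional divisor is maximal.
\item Every Mori fibre space $V$ carries a very ample linear system with the
following property. If its transform $\cM\subset|nH|$ by a birational map
$X\dashrightarrow V$ gives a canonical pair $(X,\frac1n\cM)$, then the map is an
isomorphism.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[\cite{Ka01}, \cite{Ka02}, \cite{Ka03}]\label{thm:kawakita}
Let $Y\to X$ be a divisorial contraction which contracts $E$ to a c$A_k$ point
$P$ with discrepancy $a$, where c$A_0$ means smooth. Then one of the following
holds.
\begin{enumerate}
\item The contraction is the weighted blowup of $x_1x_2+\psi(x_3,x_4)=0$ with
weights $(r_1,r_2,a,1)$, where $r_1\le r_2$, $r_1+r_2=a(k+1)$ and $a$ is coprime
to $r_1$. The function $\psi$ has weighted order $r_1+r_2$ and contains
$x_3^{k+1}$.
\item $k=1$, $a=4$ and $E^3=1/5$.
\item $k=2$, $a=3$ and $E^3=1/4$.
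\end{enumerate}
\end{Theorem}

We set $e=a^2E^3$. In the first case
\begin{equation}\label{eqn:e}
e=\frac a{r_1}+\frac a{r_2}\ge\frac4{k+1},
\end{equation}
and in the other two cases $e>2$. Our task is to prove the next theorem.

\begin{Theorem}\label{thm:untwist}
If $(X,\frac1n\cM)$ is not canonical, then $\cM$ is untwisted by one of the
involutions in \textup{(\ref{prp:curve})}, \textup{(\ref{prp:one})} and
\textup{(\ref{prp:352})}.
\end{Theorem}

Take a contraction as in (\ref{thm:corti}). If its centre is a curve, then the
curve is maximal and (\ref{prp:curve}) applies. If the centre is a point, then by
(\ref{lem:cycle}) the possibilities are covered by (\ref{prp:one}),
(\ref{lem:332}), (\ref{prp:branch}), (\ref{prp:large}), (\ref{prp:352}) and
(\ref{prp:small}). This proves (\ref{thm:untwist}). Then (\ref{thm:main}) and the
first part of (\ref{thm:bir}) follow from (\ref{thm:corti}) by induction on $n$.
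The second part of (\ref{thm:bir}) is proved in (\ref{txt:super}).

\section{Basic criteria}\label{sec:basic}
The criteria below are variants of standard ones. Test curves, test surfaces and
elliptic involutions go back to \cite{Is80} and \cite{CPR00}; see also
\cite{CP17}. Lemma \ref{lem:gen} is an elementary form of the toric two-ray game
used in \cite{AK16} and \cite{Pa24a}.

\begin{Text}\label{txt:EC}
Let $E$ be the exceptional divisor of a weighted blowup at $P$ with valuation
$\nu$. We allow rational weights, and normalise $E$ so that the strict transform
of a divisor $D$ is its pull-back minus $\nu(D)E$. For a curve $C\subset X$, the
number $E\cdot C$ is the sum over the branches of $C$ at $P$ of
$\min_i\ord(x_i)/\nu(x_i)$. For any function $\phi$ not vanishing on $C$ we have
$E\cdot C\le(\divis\phi\cdot C)_P/\nu(\phi)$, and this inequality holds for every
divisorial contraction to $P$. By the \textit{leading form} of a function we mean
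its class in $\gr_\nu\cO_{X,P}$.
\end{Text}

\begin{Lemma}\label{lem:cycle}
If $E$ in \textup{(\ref{thm:kawakita})} is maximal, then there is an irreducible
curve $C\subset X$ with
\[
\frac e2<\frac{E\cdot C}{H\cdot C}\le1.
\]
In particular the contraction is of the first type and $k\in\{2,3\}$.
\end{Lemma}

\begin{proof}
The intersection $Z$ on $Y$ of two general members of $\cM$ satisfies
$H\cdot Z=2n^2$ and $E\cdot Z=\nu(\cM)^2E^3>en^2$. Curves in $E$ have negative
intersection with $E$, so a component of $Z$ outside $E$ satisfies the first
inequality. The second follows from (\ref{txt:EC}) for a general linear form
through $P$. Thus $e<2$.
\end{proof}

\begin{Lemma}\label{lem:gen}
Let $E$ be a divisor over the point $P=(y=z=t=w=0)$ with valuation $\nu$ and
discrepancy $a$. Let $v=w-g$ for a cubic form $g$ vanishing at $P$, and write the
equation of $X$ as $\phi(x,y,z,t,v)$. Give $x$ weight zero and $y,z,t,v$ their
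values under $\nu$. Assume that
\begin{enumerate}
\item the leading forms of $y,z,t$ are algebraically independent,
\item the lowest weight part $\phi_0$ of $\phi$ is irreducible, and
\item at most one of $y,z,t,v$ has weight greater than $a$ times its degree.
\end{enumerate}
Then $E$ is not maximal.
\end{Lemma}

\begin{proof}
By the first two assumptions $\phi_0|_{x=1}$ generates the relations among the
leading forms of $y,z,t,v$. Represent a section $F$ of $nH$ by a polynomial.
If its lowest weight is less than $\nu(F)$, then its lowest weight part is
divisible by $\phi_0$, and subtracting a multiple of $\phi$ raises the lowest
weight. So we may assume that all monomials have weight at least $\nu(F)$.
If $\nu(F)>an$, then each monomial contains the variable in the third assumption.
This is impossible for all the members of a mobile system.
\end{proof}

\begin{Lemma}\label{lem:surface}
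Consider a weighted blowup as in \textup{(\ref{txt:EC})}. Let $T$ and $T'$ be
distinct plane sections through $P$ whose strict transforms have no common curve
in $E$, and set $b=\nu(T')$. If the components of $T'|_T$ on the normalisation of
the strict transform of $T$ have negative semi-definite intersection matrix, then
$\nu(\cM)\le bn$. The hypothesis holds if $(H-bE)\cdot C\le0$ for every component
$C$ of $T\cap T'$.
\end{Lemma}

\begin{proof}
Suppose that $\epsilon=\nu(\cM)/n-b>0$. For general $M\in\cM$ we have
$T'|_T\equiv\frac1nM|_T+\epsilon E|_T$. Cancelling common components gives
effective divisors $Z\equiv Z'$ with no common component, where $Z\le T'|_T$ and
$Z'\ge\epsilon E|_T$. Then $Z\ne0$ and
$Z^2=Z\cdot Z'\ge\epsilon E\cdot Z>0$, a contradiction.
The last assertion is Zariski's lemma.
\end{proof}

\begin{Definition}\label{dfn:model}
Let $E$ be a divisor over $X$ with discrepancy $a$. Let $y,z,\sigma$ be sections
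of $H,H,dH$, and let $S\subset\bP(1,1,d)$ be a smooth open set with finite
complement. We remove further points from $S$ freely. A \textit{genus one model}
for $E$ consists of a flat projective morphism $\varphi\colon W\to S$ from a normal
threefold, a $\varphi$-ample effective Cartier divisor $\Sigma$ and a Cartier
divisor $N$, subject to the following conditions.
\begin{enumerate}
\item The fibres are Gorenstein curves with trivial dualising sheaf and
$h^0(\cO)=1$.
\item $W\setminus\Sigma$ is an open subset of $X$ whose complement has dimension
at most one, and $\varphi=(y:z:\sigma)$ on it.
\item $N$ is zero or the sum of two sections, which may coincide.
\item $\Sigma$ has exactly one component outside $N$. It is $E$, it dominates $S$,
and $\nu(y)=a$.
\end{enumerate}
If $N\ne0$, then $|N|$ presents the generic fibre as a double cover of $\bP^1$.
Its covering involution gives a birational involution $\iota$ of $X$.
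\end{Definition}

\begin{Lemma}\label{lem:inv}
If $E$ is maximal for $\cM$ and has a genus one model, then $N\ne0$ and $\iota$
untwists $\cM$.
\end{Lemma}

\begin{proof}
Set $A=\varphi^*\cO(1)$. For general $F$ in $\cM$, the divisor of $F/y^n$ gives
\begin{equation}\label{eqn:class}
\cM+\epsilon E+N'\sim nA,\qquad \epsilon=\nu(\cM)-an>0,
\end{equation}
where $N'$ is supported on $N$. A fibre component $C$ disjoint from $N$ has
$E\cdot C>0$, hence $\cM\cdot C<0$, and so lies in the base locus. There are only
finitely many such curves. Thus $N\ne0$, and we may assume that $N$ is
$\varphi$-ample.

On a fibre $C$ we have $h^1(\cO_C(N))=h^0(\cO_C(-N))=0$, so $h^0(\cO_C(N))=2$.
The image of $H^0(\cO_C(N))$ in $H^0(\omega_{N\cap C})$ is the kernel of the trace.
As $N\cap C$ has length two and the trace is nonzero on the socle at each point,
this kernel generates $\omega_{N\cap C}$. Hence $N$ defines a finite double cover
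from $W$ to a $\bP^1$-bundle over $S$. Therefore $\iota$ is regular on $W$,
preserves $N$, and satisfies $E+\iota(E)\sim_\bQ cA+c'N$ for some $c,c'$.

If $\iota(E)=E$, then pushing forward to $X$ gives $c=0$. A multiple of $2E-c'N$
is then the divisor of a function with no zeros or poles on $X$, which is absurd.
So $\iota(E)$ is a divisor on $X$, say in $|d'H|$ with $d'>0$. Apply $\iota$ to
(\ref{eqn:class}) and push forward to $X$. The transform of $\cM$ has degree
$n-\epsilon d'<n$.
\end{proof}

\section{Maximal curves}\label{sec:curve}
\begin{Text}\label{txt:local}
Let $L=(y=z=0)$ be a line such that $f|_L=g_L^2$ for a nonzero cubic $g_L$.
Then $\pi^{-1}(L)=\Gamma\cup\Gamma'$, with $w=g_L$ on $\Gamma$. A general plane
section $T$ containing these curves is normal. Let $\xi$ be the equation of $L$
in the plane. We compute the local intersection number $I_p$ of $\Gamma$ and
$\Gamma'$ on $T$ at a zero $p=(t=0)$ of $g_L$ of order $m$.

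If $m=1$, then $f|_T=\eta^2+\xi^s$ up to a unit in the second term, and $I_p=1/s$.
Here $p$ is a c$A_{s-1}$ point of $X$, so $s\le4$.

Let $m\ge2$. If $f|_T$ contains $\xi$ or $\xi t$, then $T$ is smooth or has a node
at $p$. As $\Gamma$ and $\Gamma'$ are tangent, $I_p\ge1$. Otherwise
$f|_T=\eta^2+t^s$ up to a unit in the second term, where $\eta$ has linear part
proportional to $\xi$ and $s\ge4$. The orders of $w\pm\eta$ on $\Gamma$ add up to
$s$, and they are interchanged on $\Gamma'$. If they are equal, then
$I_p\ge s/4\ge1$. If not, the smaller one is $m=\ord_L\eta$, and
\[
I_p=m^2/s,\qquad s>2m.
\]
In this last case also $s\le4m$. Indeed, for the weights $(m,m,1)$ of $(y,z,t)$,
the lowest part of $f$ is a quadratic form in $y,z,t^m$ which is a square on a
general plane through $L$. So it is a square, and we may write
$f=\eta^2+\psi(z,t)$ with $\eta=y+t^m+\cdots$. Then $s$ is the weighted order of
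$\psi$, which is at most $m\mult\psi\le4m$.
\end{Text}

\begin{Lemma}\label{lem:cubic}
Assume that at every zero of $g_L$ there is a local function $\eta$ with
$f|_T\in\eta^2+(\xi,\eta)^3$. Then $f=g^2+G$, where $g$ is a cubic form extending
$g_L$ and $G\in(y,z)^3$. The assumption holds if $\Gamma\cdot\Gamma'<1$ on $T$.
\end{Lemma}

\begin{proof}
Expand $w=g_L+g_1+g_2+\cdots$ along $\Gamma$. Here $g_j$ is a form of degree $j$ in
$y,z$, whose coefficients are homogeneous rational functions of degree $3-j$ in
$x,t$ with poles only at the zeros of $g_L$. Completing the square shows that
$f|_T$ is locally a square modulo $\xi^3$. Hence $g_1$ and $g_2$ have no poles for
general $y:z$, and so are polynomials. Take $g=g_L+g_1+g_2$.

Suppose that $\sum I_p<1$. By (\ref{txt:local}) we have $I_p=m^2/s\ge m/4$ at every
$p$. The orders $m$ add up to $3$, so $m^2/s<(m+1)/4$, which implies $s\ge3m$.
This gives the assumption, because $t^m\in(\xi,\eta)$ when $m\ge2$.
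\end{proof}

\begin{Proposition}\label{prp:curve}
If a curve $\Gamma$ is maximal for $\cM$, then its blowup has a genus one model
over $\bP(1,1,3)$, whose involution untwists $\cM$. Moreover $\Gamma$ contains a
c$A_3$ point.
\end{Proposition}

\begin{proof}
Intersecting two members of $\cM$ gives $H\cdot\Gamma<2$. So $\Gamma$ maps
isomorphically to a line $L$. If $L\subset B$, then the preimage of a general line
tangent to $B$ at a general point of $L$ is a moving curve of degree two with a
double point on $\Gamma$. This gives $\mult_\Gamma\cM\le n$. Hence we are in the
situation of (\ref{txt:local}).

Write $\frac1nM|_T=\gamma\Gamma+\gamma'\Gamma'+R$ for general $M\in\cM$, where $R$
contains neither curve. Then $\gamma>1$ and $\gamma+\gamma'\le2$.
With $I=\Gamma\cdot\Gamma'$, we have
\[
0\le R\cdot\Gamma'=(1-\gamma)I+(1-\gamma')(1-I),
\]
so $I<1$. Take $g$ and $G$ as in (\ref{lem:cubic}), and set $v=w-g$. Let $G_3$ be
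the part of $G$ which is cubic in $y,z$, and let $\Phi(x,t)$ be the greatest common
divisor of $g_L$ and the coefficients of $G_3$.

If $\deg\Phi=3$, then we can change $g$ so that $G\in(y,z)^4$. By $(*)$ the quartic
part of $G$ is nonzero at each zero of $g_L$. So $v=G/\xi^4=0$ defines a conic in
$T$ which meets $\Gamma$ in length two at smooth points of $X$. All these conics
lie in the base locus of $\cM$, a contradiction. Hence $\deg\Phi\le2$.

Over the base with coordinates $(y:z:v)$, let $W$ be the family of plane cubics in
$(x:t:s)$ defined by
\[
2v\,g(x,sy,sz,t)+v^2s^3=s^{-3}G(x,sy,sz,t),
\]
and let $\Sigma=(s=0)$. No cubic with $(y,z)\ne(0,0)$ vanishes identically, since
plane sections are irreducible. Setting $s=1$ identifies $W\setminus\Sigma$ with an
open set of $X$ as required. The divisor $\Sigma$ is given by $2vg_L=G_3$.
It consists of the sections given by the zeros of $\Phi$ and of one further reduced
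horizontal component. Along this component $y$ and $z$ have order one and $y/z$,
$t/x$ are algebraically independent, so it is the blowup of $\Gamma$.

Let $p=(t=0)$ be a zero of $\Phi$, and let $O$ be its section. Then $G\in\fm^4$ at
$p$. Write $ct+b(y,z)$ for the linear part of $g$ and $tC(y,z)+D(y,z)$ for the
quartic part of $G$ there. The linear part of the cubic at $O$ is
\[
(2vc-C)\,t+(2vb-D)\,s.
\]
By $(*)$ the two coefficients are coprime unless $c=0$ and $C=0$, that is, unless
$p$ is a double zero of $\Phi$. When they are coprime we may assume that $\varphi$
is smooth along $O$. For a double zero, $\varphi$ is smooth along $O$ outside the
irreducible curve $2vb=D$ of degree four. The value at $p$ of $(2vg_L-G_3)/t^2$ is
a nonzero form of degree three. So over the generic point of this curve
$\Sigma=2O$ near $O$, and $2O$ is Cartier.

Thus $W$ is regular in codimension one, hence normal. Let $N$ be $0$, $2O$ or the
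divisor of zeros of $\Phi$, according as $\deg\Phi$ is $0$, $1$ or $2$. This is a
genus one model. By (\ref{lem:inv}) its involution untwists $\cM$ and $\Phi$ has a
zero, which is a c$A_3$ point by $(*)$.
\end{proof}

\section{Local form of a contraction}\label{sec:local}
From now on $Y\to X$ is a contraction of the first type in (\ref{thm:kawakita}) to
a point $P$ with $k\in\{2,3\}$, and we suppose that $E$ is maximal.
The next lemma is a weighted splitting lemma in the spirit of \cite{Pa24b}.

\begin{Lemma}\label{lem:normal}
There are local coordinates $\eta,\zeta,t$ on $\bP^3$, with $t$ a linear form, such
that $f=\eta^2+\psi(\zeta,t)$ and we may take
\[
(x_1,x_2,x_3,x_4)=(w+\eta,\ w-\eta,\ \zeta,\ t).
\]
The restriction of $\nu$ to $\bP^3$ is monomial in $\eta,\zeta,t$ with weights
$(r_1,a,1)$.
\end{Lemma}

\begin{proof}
Start with any coordinates $x_i$ as in (\ref{thm:kawakita}), with leading forms
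$X_i$. Write $f\equiv\eta_1^2$ modulo $\fm^3$. Comparing tangent cones, we may
assume that $x_1,x_2\equiv w\pm\eta_1$ modulo $\fm^2$. The Jacobian ideal of
$P\in X$ has order $r_1$ and contains $w$, so $\nu(w)=r_1$. It suffices to find
functions of the stated form whose leading forms generate $\gr_\nu\cO_{X,P}$ in
degrees $r_1,r_2,a,1$.

If $r_1=r_2$, then $a\le2$. Choose linear forms $\zeta,t$ whose linear parts are
$x_3,x_4$ modulo $x_1,x_2$, and obtain $\eta$ from the Morse lemma with parameters
$\zeta,t$. It lies in the Jacobian ideal, so these functions have the required
property.

Let $r_1<r_2$. In degrees below $r_2$ the graded ring equals $\bC[X_1,X_3,X_4]$.
Take linear forms on $\bP^3$ whose linear parts are $x_1,x_3,x_4$ modulo $x_2$.
In order of increasing weight, subtract from each of them polynomials without
linear terms in the preceding ones until it has the weight of the corresponding
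$x_i$. We obtain coordinates $\eta_0,\zeta,t$ whose leading forms generate
$\bC[X_1,X_3,X_4]$. In the same way we find a function $\omega\equiv\eta_1$ modulo
$\fm^2$ on $\bP^3$ with $\nu(w-\omega)=r_2$. Then $\nu$ is monomial in
$\omega,\zeta,t$, and $f-\omega^2=\omega A+\psi(\zeta,t)$ has weight $r_1+r_2$.
Replacing $\omega$ with $\omega+A/2$ repeatedly gives the Morse normal form, and
changes $\omega$ only in weight at least $r_2$.
\end{proof}

\begin{Proposition}\label{prp:one}
If $a=1$, then $r_1=1$, and $E$ has a genus one model over $\bP^2$, whose
involution untwists $\cM$.
\end{Proposition}

Compare the links at c$A_3$ and c$A_2$ points in \cite{KOPP24} and \cite{KOP25}.

\begin{proof}
Let $y,z$ be the linear parts of $\eta,\zeta$. If $r_1=r_2=2$, then $y,z,t,w$ have
weights $2,1,1,2$, and (\ref{lem:gen}) with $v=w$ excludes $E$. So $r_1=1$.

Write $f=y^2x^4+\sum_{j=3}^6f_j(y,z,t)x^{6-j}$. Over the base $(y:z:t)$ let $W$ be
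the family of curves
\[
w^2=y^2x^4+f_3x^3s+f_4x^2s^2+f_5xs^3+f_6s^4
\]
in $\bP(1,1,2)$. The divisor $\Sigma=(s=0)$ is the sum of the sections
$w=\pm yx^2$. They are the two extensions of the ordinary blowup of $\pi(P)$, so
one of them is $E$. Call the other $O$. They are disjoint outside $y=0$. Over the
generic point of $y=0$, the threefold $W$ has the form
$u_1u_2=s^{k-1}\cdot(\text{unit})$ along them. Hence $W$ is normal, and $N=2O$ is
Cartier because $k\le3$. Apply (\ref{lem:inv}).
\end{proof}

\begin{Text}\label{txt:super}
We prove the second part of (\ref{thm:bir}). If $X$ has only c$A_1$ points, then it
is superrigid by (\ref{lem:cycle}) and (\ref{prp:curve}), as was shown in
\cite{KOPP24}. Let $P$ be a c$A_2$ point. The divisor $2O$ above defines a
birational involution $\iota\ne1$ fixing $O$, so $\iota\ne\tau$. If $\iota$ were
biregular, it would induce a nontrivial involution of $\bP^3$ preserving every line
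through $\pi(P)$. In suitable coordinates this is $x\mapsto-x$. Then $f_3=0$, which
contradicts $k=2$.
\end{Text}

\begin{Text}\label{txt:line}
In the rest of the paper $a\ge2$. Then $\psi$ contains $\zeta^{k+1}$.
Since $e<2$, we have $r_1\ge2$; also $r_1\ne a$. Let $y,z$ be the linear parts of
$\eta,\zeta$, and set
\[
L=(y=z=0),\qquad i=\ord_L\eta,\qquad j=\ord_L\zeta,\qquad l=\ord_L\psi,
\]
where the orders are those of the restrictions to $L$ at $\pi(P)$ and may be
infinite. Then $i,j\ge2$ and
\begin{equation}\label{eqn:l}
l\ge(k+1)\min\{j,a\}\ge6,\qquad l=(k+1)j\ \text{ if }j<a.
\end{equation}
As $\nu(y),\nu(z)\ge2$ and $e\ge1$, the curve $C$ in (\ref{lem:cycle}) lies over
$L$. By (\ref{txt:EC}), the ratio $\lambda=E\cdot C/H\cdot C$ satisfies
\begin{equation}\label{eqn:lambda}
\frac2{k+1}\le\frac e2<\lambda\le\min\Bigl\{1,\frac i{r_1},\frac ja\Bigr\}.
\end{equation}
\end{Text}

\begin{Text}\label{txt:irred}
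We note how (\ref{lem:gen}) is checked when $r_1<r_2$. Suppose that $\nu$ is
monomial on $\bP^3$ in the linear coordinates $y,z,t$ with weights $(r_1,a,1)$, and
that $\nu(w-g)=r_2$ for a cubic $g$. Then $\phi_0=2g_0v-G_0$, where $g_0$ and $G_0$
are the lowest parts of $g$ and $G=f-g^2$. At $x=1$ the polynomial
$g_0=y+\cdots$ is irreducible. It does not divide $G_0$, because the leading form
of $v$ is not a polynomial in those of $y,z,t$. Hence $\phi_0$ is irreducible as
soon as $x$ does not divide $G_0$.
\end{Text}

\begin{Lemma}\label{lem:332}
We have $r_1<r_2$. In particular $(k,a)\ne(2,2)$.
\end{Lemma}

\begin{proof}
Otherwise $(r_1,r_2,a)=(3,3,2)$, and (\ref{eqn:lambda}) gives $i\ge3$.
Then $\nu$ is monomial in $y,z,t$ with weights $(3,2,1)$, and $\nu(w)=3$.
The lowest part of $w^2-f$ is irreducible at $x=1$ and contains $w^2$.
So (\ref{lem:gen}) excludes $E$.
\end{proof}

\section{Exclusion by plane sections}\label{sec:plane}
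\begin{Text}\label{txt:nub}
For $1\le b\le a$, let $\nu_b$ be the valuation of the weighted blowup with weights
\[
(\rho_1,\rho_2,b,1),\qquad \rho_1=br_1/a,\quad \rho_2=br_2/a,
\]
and let $E_b$ be its exceptional divisor. Since $\nu_b\ge(b/a)\nu$, we have
$\nu_b(\cM)>bn$. If $r_1>a$ and $b\le\min\{j,3\}$, then $\nu_b(z)=b$, and $z$ can
replace $\zeta$ as a weighted coordinate. We shall apply (\ref{lem:surface}) to
$\nu_b$ with $T=(y=0)$ and $T'=(z=0)$.

Modulo $z$, the leading form of $y$ is a combination of $X_1$ and a power of $t$.
The strict transforms of $T$ and $T'$ have no common curve in $E_b$ in each of the
following cases.
\begin{enumerate}
\item This combination involves a power of $t$.
\item It is a nonzero multiple of $X_1$, and $l=b(k+1)$.
\end{enumerate}
Indeed, modulo $z$ the equation of $E_b$ is $X_1X_2=ct^{b(k+1)}$, with $c\ne0$ in
the second case.
\end{Text}

\begin{Proposition}\label{prp:branch}
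The line $L$ is not contained in $B$.
\end{Proposition}

\begin{proof}
Suppose that it is. Then $l=2i$, and the unique curve $\Gamma$ over $L$ has
$\lambda=\min\{1,i/r_2,j/a\}$. Set $b=\min\{j,a\}$. As $X$ has isolated
singularities, one of $\partial_yf$ and $\partial_zf$ restricts to a nonzero quintic
on $L$. Both lie in the ideal $(\eta,\partial_\zeta\psi)$, and
$\ord_L\partial_\zeta\psi\ge kb$. Hence $\min\{i,kb\}\le5$.

If $k=2$, then $a\ge3$, and $b\ge3$ by (\ref{eqn:lambda}). So $i\le5$, and
(\ref{eqn:l}) gives $i=5$ and $a=3$. The inequality $e/2<5/r_2$ then gives
$r_1=4$. If $k=3$, then $i\le5$ and $b=2$. If in addition $a\ge3$, then $j=2$ and
$i=4$, and $\lambda>1/2$ gives $a=3$ and $r_2=7$. Thus $(r_1,r_2,a;i)$ is one of
\[
(4,5,3;5),\quad(3,5,2;5),\quad(3,5,2;4),\quad(5,7,3;4).
\]

In the first two cases $\nu$ is monomial in $y,z,t$. The part of $\eta$ of weight
less than $5$ has no pure power of $t$, so it is a polynomial $g$ of degree at most
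three. Then $\nu(w-g)=5$. Since $\ord_L\partial_yf=5$ and $g|_L=0$, the sextic
$f-g^2$ contains $yt^5$, which has weight $r_1+r_2$. So (\ref{txt:irred}) and
(\ref{lem:gen}) exclude $E$.

In the last two cases $l=8$ and $E_2\cdot\Gamma=4/\rho_2>1/2$. Let $c_0$ be the
coefficient of $zt$ in $\eta$. If $a=2$ or $c_0=0$, then the leading form of $y$ for
$\nu_2$ is a nonzero multiple of $X_1$ modulo $z$. So (\ref{txt:nub}) and
(\ref{lem:surface}) exclude $E$.

There remains $(5,7,3;4)$ with $c_0\ne0$. On the plane $y=0$ take the monomial
valuation $\omega$ with $\omega(z)=3$ and $\omega(t)=2$. Then $\omega(\eta)=5$ and
$\omega(\psi)=12$. Extend $\omega$ to $T=(y=0)$ so that $\omega(x_1)=5$ and
$\omega(x_2)=7$. A general $F$ in $\cM$ satisfies $\omega(F|_T)\ge\nu(F)>3n$.
The sextic $f|_T$ is divisible by $z$ exactly once, as it contains $zt^5$.
Dividing $F^2|_T$ by a power of $z$, we obtain a section $\phi=U+Vw$ of some degree
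$n'$, with $U,V\in\bC[x,z,t]$, such that
\[
z\nmid U,\qquad\omega(\phi)>3n'.
\]
Its norm $U^2-V^2f$ has degree $2n'$ and is not divisible by $z$, so
$\omega(\phi)+\omega(\tau\phi)\le4n'$.

The quartic part of $f|_T$ is $z^2((c_0t+c_1z)^2+c_2z^2)$ with $c_0c_2\ne0$, which
is not a square. Hence the norm has multiplicity $2o$, where
$o=\min\{\mult U,\mult V+2\}$. It follows that
$\omega(\phi)+\omega(\tau\phi)\le6o$, while $\omega(\tau\phi)\ge2o$. Therefore
\[
\omega(\phi)\le\min\{4o,\ 4n'-2o\}\le8n'/3,
\]
a contradiction.
\end{proof}

\begin{Proposition}\label{prp:large}
If $r_1>a$, then $i=2$ and $(r_1,r_2,a)=(3,5,2)$.
\end{Proposition}

\begin{proof}
If $i=2$, then (\ref{eqn:lambda}) gives $r_1\le3$, whence the assertion.
Suppose that $i\ge3$. If $k=2$, then $a,j\ge3$ by (\ref{lem:332}) and
(\ref{eqn:lambda}). So $l\ge8$ for either value of $k$. As $f|_L=\eta^2+\psi$ is a
nonzero sextic, we have $i=3$ and $f|_L=t^6$ after rescaling. On the two curves
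over $L$, the functions $(x_1,x_2)$ have orders $(3,l-3)$ and $(l-3,3)$.

Take $b=\min\{j,a,3\}$. Since $r_1>a$ and $k\le3$, we have $\rho_2<3b$.
Hence both curves have intersection number at least $1/b$ with $E_b$.
If $\rho_1\ge3$, then the leading form of $y$ involves $t^3$. If $\rho_1<3$, then
$b=j=2<a$, the leading form of $y$ is a multiple of $X_1$, and $l=2(k+1)$.
In both cases (\ref{txt:nub}) and (\ref{lem:surface}) give a contradiction.
\end{proof}

\section{Contractions with weights $(3,5,2,1)$}\label{sec:352}
\begin{Proposition}\label{prp:352}
If $(r_1,r_2,a)=(3,5,2)$ and $i=2$, then $E$ has a genus one model over
$\bP(1,1,5)$, whose involution untwists $\cM$.
\end{Proposition}

\begin{proof}
\textit{Step 1. The curves over $L$.}
Rescale $t$ so that $\eta=y+t^2+\cdots$. The leading forms of $y$ and $z$ span the
same space as $t^2$ and $X_3$, so they have no common curve in $E$. The two
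branches of $\pi^{-1}(L)$ at $P$ meet $E$ at distinct points, with intersection
numbers $2/3$ and $2/5$. Their sum is $e$, so $\pi^{-1}(L)$ is reducible by
(\ref{eqn:lambda}). We choose $x$ so that $f|_L=(t^2x)^2$.

The components $\Gamma,\Gamma'$ meet again at the point $P'$ with $x=0$, say of
type c$A_{k'}$. Set $\delta=1/(k'+1)$. On the normalised strict transform of a
general plane section through them, $\Gamma+\Gamma'\equiv H-2E$. So by
(\ref{txt:local})
\[
\Gamma\cdot\Gamma'=\delta,\qquad\Gamma^2=-\tfrac13-\delta,\qquad
\Gamma'^2=\tfrac15-\delta.
\]
The determinant is $(2\delta-1)/15$. By (\ref{lem:surface}) it is negative, so
$k'\ge2$.

\textit{Step 2. The equation.}
The assumption of (\ref{lem:cubic}) now holds at $P'$. It holds at $P$ because
$\psi\in(\xi,t^2)^4=(\xi,\eta)^4$ on a general plane. So $f=g^2+G$ with
$G\in(y,z)^3$, and
\[
(\eta-g)(\eta+g)=G-\psi.
\]
Give $(y,z,t)$ the weights $(2,2,1)$, for which $\psi$ has weight at least $8$.
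If $G$ had weight less than $8$, its lowest part would be divisible by $y+t^2$ and
have degree at most one in $t$. So $G$ has weight at least $8$, and $\eta-g$ has
weight at least $6$. Hence $\nu(g)=3$, and $v=w-g$ has $\nu(v)=5$.

Below, the letters $A,B,C,D,b,c$ with a subscript denote forms in $y,z$ of that
degree. After rescaling and adding a linear form in $y,z$ to $x$, we can write
\begin{align*}
2g&=xq+tc_2+c_3,\qquad q=t^2+yx+tb_1+b_2,\\
G&=q(xB_3+tC_3)+x(xA_4+tA_4'+A_5)+t^2D_4+tD_5+D_6.
\end{align*}
Then $\nu(q)=3$. By $(*)$ at $P$, the form $A_4$ is not divisible by $y$.
By $(*)$ at $P'$, we have $D_4\ne0$ if $C_3=0$. Define the quintic
\[
\sigma=vq-qB_3-xA_4-tA_4'-A_5.
\]

\textit{Step 3. The model.}
Over the base $(y:z:\sigma)$, take fibre coordinates $(s,t,q,v,x)$ of weights
$(1,1,1,1,2)$, and define $W$ by
\begin{align*}
sq&=t^2+yx+stb_1+s^2b_2,\\
s^2\sigma&=vq-sqB_3-xA_4-stA_4'-s^2A_5,\\
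x\sigma&=tqC_3+t^2D_4+stD_5+s^2D_6-v^2-v(tc_2+sc_3).
\end{align*}
For $s=1$ these are the definitions of $q$ and $\sigma$ and the equation
$v(v+2g)=G$ of $X$. The map $(y:z:\sigma)$ contracts no divisor of $X$ to a point,
since such a divisor would be a plane section on which $w$ is a rational function
of $x,y,z,t$. The coefficients $y,A_4,\sigma$ of $x$ have no common zero.
Eliminating $x$, we see that the fibres are intersections of two quadrics in
$\bP^3$, with hyperplane section $\Sigma=(s=0)$.

The part $x=0$ of $\Sigma$ is the section $O=(s=t=v=x=0)$. The part $x\ne0$ is an
open set of the integral surface $vq=A_4(-t^2,z)$. Along it the functions $t,z,q,v$
on $X$ have orders $1,2,3,5$, and the leading forms of $t,z,q$ are algebraically
independent. So this component is $E$. In particular $W$ is an irreducible complete
intersection threefold, flat over $S$ after shrinking.

The linear parts of the three equations at $O$ are
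\[
s-yx,\qquad v-sB_3-xA_4,\qquad tC_3-x\sigma.
\]
Thus $\varphi$ is smooth along $O$ outside $C_3=\sigma=0$, and $W$ is normal.
If $C_3\ne0$, this locus is finite. If $C_3=0$ and $y\ne0$, then $\Sigma$ is defined
near $O$ by
\[
t^2(\sigma/y+D_4+\text{a multiple of }t)=0
\]
after eliminating $x$ and $v$. As $D_4\ne0$, we have $\Sigma=2O$ near $O$ over the
generic point of $\sigma=0$. So $N=2O$ is Cartier in either case. Finally $E$
dominates $S$, since $\Sigma$ has degree four on the fibres and contains $O$ at most
twice. Apply (\ref{lem:inv}).
\end{proof}

\section{Contractions with $r_1<a$}\label{sec:small}
\begin{Proposition}\label{prp:small}
If $r_1<a$, then a curve over $L$ is maximal. Hence $\cM$ is untwisted by
\textup{(\ref{prp:curve})}.
\end{Proposition}

The proof occupies this section.

\begin{Text}\label{txt:list}
Here $a\ge3$ and $e>4/3$, so $j\ge3$ by (\ref{eqn:lambda}), and $l\ge9$.
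As $f|_L\ne0$, we have $i\in\{2,3\}$. The inequalities $e/2<1$ and $e/2<i/r_1$
leave the following cases.
\begin{enumerate}
\item $i=3$, and $(r_1,r_2,a)$ is $(3,9,4)$, $(3,13,4)$ or $(3,17,5)$.
\item $i\in\{2,3\}$, and $(r_1,r_2,a)$ is $(2,7,3)$ or $(2,10,3)$.
\end{enumerate}
In each case $e/2>(a-1)/a$, so $j\ge a$ and $l\ge r_1+r_2$. On the two branches
over $L$ the functions $(x_1,x_2)$ have orders $(i,l-i)$ and $(l-i,i)$.
If $\pi^{-1}(L)$ were irreducible, then $i=2$ and $2\lambda=1+2/r_2<e$.
So $\pi^{-1}(L)=\Gamma\cup\Gamma'$, where $\Gamma$ contains the first branch.
We have $E\cdot\Gamma'=i/r_2<e/2$, and so
$\lambda=E\cdot\Gamma=\min\{1,(l-i)/r_2\}$. It follows that
\[
E\cdot\Gamma=1.
\]
This is clear if $i=r_1$, and otherwise follows from $(r_2-1)/r_2\le e/2$.
Thus $\Gamma$ meets $E$ in the chart of $Y$ with coordinates
\[
t,\qquad X_1=x_1/t^{r_1},\qquad X_2=x_2/t^{r_2},\qquad X_3=\zeta/t^a,
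\]
and $E$ is Cartier along $\Gamma$. If $i=r_1$, then $X_1\ne0$ at $\Gamma\cap E$, and
$Y$ is smooth there.
\end{Text}

\begin{Text}
Let $r_1=3$. Then $f|_L$ vanishes only at $\pi(P)$, so $Y$ is smooth along
$\Gamma$. The conormal bundle of $\Gamma$ in $Y$ has degree $K_Y\cdot\Gamma+2=a+1$.
The forms $y,z$ give sections of $H-3E$, which has degree $-2$ on $\Gamma$.
So the conormal bundle contains $\cO(2)^{\oplus2}$, and both of its summands have
degree at most $a-1$. A general member of $\cM$, of multiplicity $\mu$ along
$\Gamma$, gives a nonzero section of the $\mu$-th symmetric power twisted by
$\cO(n-\nu(\cM))$. Hence $\mu(a-1)\ge\nu(\cM)-n>(a-1)n$, and $\Gamma$ is maximal.
\end{Text}

\begin{Text}\label{txt:Q}
It remains to derive a contradiction when $r_1=2$ and $a=3$. Now $\nu$ is monomial
on $\bP^3$ in $y,z,t$ with weights $(2,3,1)$. The section $t$ of $H-E$ has no zero
on $\Gamma\subset Y$. Dividing $y$ and $z$ by it, we obtain sections $y_1$ of
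$\cO(-E)$ and $z_1$ of $\cO(-2E)$ near $\Gamma$. In the above chart they are
$y/t^2$ and $z/t^3$.

There is a point $Q\in\Gamma$ at which the curve $y_1=z_1=0$ has a node, and outside
which $Y$ is smooth along $\Gamma$ and $y_1,z_1$ generate the ideal of $\Gamma$.
If $i=2$, then $Q$ is the second point of $\Gamma\cap\Gamma'$ in $X$.
If $i=3$, then $Q=\Gamma\cap E$, where the curve is given by
$tX_2=t^{l-r_1-r_2}\cdot(\text{unit})$ in the $(t,X_2)$-plane.
By the Morse lemma with parameters,
\[
(Q\in Y)\cong(u\theta=\Psi(y_1,z_1)),\qquad\Gamma=(\theta=y_1=z_1=0).
\]
Give $y_1,z_1$ the weights $1,2$. Let $p$ be the lowest part of $\Psi$, and let $d$
be its weight. If $i=2$, then $Q$ is at worst c$A_3$. If $i=3$, then the equation of
the chart shows that $Q$ is at worst c$A_k$. Since $d\le2\mult\Psi$,
\begin{equation}\label{eqn:d}
d\le8\ \text{ if }i=2,\qquad d\le2(k+1)\ \text{ if }i=3.
\end{equation}

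We filter $\cO_Y$ along $\Gamma$, in the manner of \cite{Mo88} and \cite{Ka03}.
Near $Q$, let $\fa_m$ be the ideal generated by the monomials
$y_1^\alpha z_1^\beta\theta^h$ with $\alpha+2\beta+(d+1)h\ge m$. Away from $Q$ use
the same monomials with $\theta$ replaced by the section $p(y_1,z_1)$ of
$\cO(-dE)$. The two definitions agree, since $u\theta-p$ has weight at least $d+1$
in $y_1,z_1$.
\end{Text}

\begin{Lemma}\label{lem:filt}
Every section of $\cO(-mE)$ on a neighbourhood of $\Gamma$ lies in
$\fa_m\cO(-mE)$.
\end{Lemma}

\begin{proof}
The graded algebra of the filtration is locally $\cO_\Gamma[y_1,z_1,\theta]/(p)$,
where away from $Q$ the symbol $\theta$ stands for the class of $p(y_1,z_1)$ in
weight $d+1$. The classes of $y_1$ and $z_1$ generate line bundles on
$\Gamma\cong\bP^1$ of degrees $1$ and $2$. Modulo polynomials in these, $\theta$
generates $\cO_\Gamma(dE+Q)$, of degree $d+1$. Filtering by the degree in $\theta$,
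we see that $\fa_{m'}/\fa_{m'+1}$ is a successive extension of copies of
$\cO_\Gamma(m')$. For $m'<m$, its twist by $\cO(-mE)$ has no sections.
\end{proof}

\begin{Lemma}\label{lem:d}
The strict transform of $T=(z=0)$ has an $A_{d-1}$ point at $Q$.
Moreover $k=3$ and $d\ge5$.
\end{Lemma}

\begin{proof}
For general $M\in\cM$ write $\frac1nM|_T=\gamma\Gamma+\gamma'\Gamma'+R$, where $R$
contains neither curve. Then $\gamma+\gamma'\le2$. By (\ref{lem:filt}) the equation
of $M$ on $Y$ lies in $\fa_m$ with $m=\nu(\cM)-n>2n$. If $z_1$ divided $p$, then
$\fa_m$ would restrict to $(y_1^m)$ on $T$ at the generic point of $\Gamma$, giving
$\gamma>2$. So $p$ contains $y_1^d$, which is the first assertion.

\textit{Case $i=2$.}
We work on the normalised strict transform of $T$. The leading forms of $y$ and $z$
have no common curve in $E$, so $\Gamma+\Gamma'\equiv H-2E$. The two curves meet
only at $Q$. Hence
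\[
\Gamma\cdot\Gamma'=\frac1d,\qquad\Gamma^2=-1-\frac1d,\qquad
\Gamma'^2=1-\frac4{r_2}-\frac1d.
\]
From $R\cdot\Gamma\ge0$, $R\cdot\Gamma'\ge0$ and $\nu(\cM)>3n$ we obtain
\[
\gamma\Bigl(1+\frac1d\Bigr)-\frac{\gamma'}d>2,\qquad
\frac\gamma d+\gamma'\Bigl(1-\frac4{r_2}-\frac1d\Bigr)<1-\frac6{r_2}.
\]
Eliminating $\gamma$ gives
\[
\frac{2-\gamma'}{d+1}+\gamma'\Bigl(1-\frac4{r_2}\Bigr)<1-\frac6{r_2}.
\]
The left side is linear in $\gamma'\in[0,2]$, and the inequality fails at
$\gamma'=2$. So it holds at $\gamma'=0$. This means $d\ge14$ if $k=2$, contrary to
(\ref{eqn:d}), and $d\ge5$ if $k=3$.

\textit{Case $i=3$.}
We work on $T\subset X$. Completing the square as in (\ref{lem:normal}), write
$P\in T$ as $u_1u_2=t^s\cdot(\text{unit})$, where $u_1,u_2=w\pm\eta'$ and
$\eta'-\eta$ has weight at least $r_2$. Comparison with the chart at $Q$ gives
\begin{equation}\label{eqn:s}
s=3(k+1)+d\ge10.
\end{equation}
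The functions $(u_1,u_2)$ have orders $(3,s-3)$ on $\Gamma$ and $(s-3,3)$ on
$\Gamma'$. Thus $\Gamma\cdot\Gamma'=9/s$ and $\Gamma^2=\Gamma'^2=1-9/s$.

For $0<c<s$ let $\omega_c$ be the monomial valuation with weights $(c,s-c,1)$ in
$(u_1,u_2,t)$, and set $\varrho=\omega_2(R)$. The function $\omega_c(R)$ is concave
and nonnegative in $c$. Hence
\begin{align*}
1-\gamma\Bigl(1-\frac9s\Bigr)-\frac{9\gamma'}s
&=R\cdot\Gamma\ge\omega_3(R)\ge\frac{s-3}{s-2}\,\varrho,\\
1-\frac{9\gamma}s-\gamma'\Bigl(1-\frac9s\Bigr)
&=R\cdot\Gamma'\ge\omega_{s-3}(R)\ge\frac3{s-2}\,\varrho.
\end{align*}
Adding these with multipliers $1/2$ and $5/2$ gives
\[
3\ge\frac{s+36}{2s}\,\gamma+\frac{5s-36}{2s}\,\gamma'+\frac{s+12}{2s-4}\,\varrho.
\]
On the other hand $\omega_2\ge\nu$ on $x_1,x_2,\zeta,t$, so
\[
3<\omega_2\Bigl(\frac1nM|_T\Bigr)
=\frac{4s-12}{2s}\,\gamma+\frac{12}{2s}\,\gamma'+\varrho.
\]
These are incompatible for $10\le s\le16$. So $s\ge17$. By (\ref{eqn:s}) this means
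$d\ge8$ if $k=2$, contrary to (\ref{eqn:d}), and $d\ge5$ if $k=3$.
\end{proof}

\begin{Text}
We now have $(r_1,r_2,a)=(2,10,3)$. Choose a cubic form $g$ which maximises
$m=\nu(w-g)$. Then $m\le10$. We claim that
\[
m\ge\min\{10,d+4\}.
\]
Suppose that $m\le9$ and $m-3\le d$. The leading form of $w-g$ is a polynomial
$p_0(y,z,t)$ of weight $m$. By (\ref{lem:filt}), the function $(w-g)/t^m$ in our
chart lies in $\fa_{m-3}$. Its restriction to $E$ is $p_0(y_1,z_1,1)$.
If $i=2$, the local ring of $Y$ at $\Gamma\cap E$ modulo $t$ is $\bC\{y_1,z_1\}$.
If $i=3$, it is $\bC\{y_1,z_1\}/(\Psi)$ modulo $(t,\theta)$. As $m-3\le d$, in both
cases every monomial $y^\alpha z^\beta t^h$ of $p_0$ satisfies
$\alpha+2\beta\ge m-3$. Its degree is $m-\alpha-2\beta\le3$. So we can add $p_0$ to
$g$ and increase $m$. This proves the claim, and $m\ge9$ by (\ref{lem:d}).

The sextic $G=f-g^2$ has weight $m+2\ge11$. Therefore
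\[
G|_{z=0}=y^5(ct+c'y),
\]
and this is nonzero because $T$ is irreducible.

Suppose that $m=9$, so that $d=5$. If $i=2$, then the lowest part of $G$ is
divisible by that of $g$, which contains $t^2$. So $c=0$, and $T$ has an $A_5$ point
at $Q$, contrary to (\ref{lem:d}). If $i=3$, then $g$ contains $y$ and $t^3$ but not
$t^2$. The equation $w^2=g^2+y^5(ct+c'y)$ then gives $s=16$ or $s=18$, whereas
(\ref{eqn:s}) gives $s=17$.

Hence $m=10$. Then $c=0$, and the lowest part of $G$ contains $y^6$.
Among $y,z,t,w-g$, only the last has weight greater than three times its degree.
So (\ref{txt:irred}) and (\ref{lem:gen}) show that $E$ is not maximal.
This completes the proof of (\ref{prp:small}), and with it those of
(\ref{thm:untwist}), (\ref{thm:main}) and (\ref{thm:bir}).
\end{Text}

\end{document}
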